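\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{flux}{Flux Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\title{A strong half-space theorem for minimal surfaces over ideal polygons in $M\times\rr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a Hadamard surface with curvature at most $-a^2<0$. We prove that two disjoint properly immersed minimal surfaces in $M\times\rr$, one of which projects into an ideal polygon, either are separated by a vertical plane or are vertical translates of one ideal Scherk graph. The main step shows that a complete minimal surface has quadratic area growth if and only if it is proper and projects into an ideal polygon. We also classify the stable surfaces in this class and obtain a new characterization of finite total curvature.
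\end{abstract}

\section{Introduction}

Hoffman and Meeks \cite{HM} proved two intersection theorems for properly immersed minimal surfaces in $\rr^3$. By the \textit{half-space theorem}, only a plane can avoid a plane. The \textit{strong half-space theorem} prescribes neither surface: if two of them are disjoint, both are planes.

The first theorem has many counterparts in other spaces; see for instance \cite{DMR,HRS,Maz,RSS}. In $\hr$ it fails for horizontal slices, because of the catenoids of Nelli and Rosenberg \cite{NR}. It does hold for the ideal Scherk graphs, which were constructed by Collin and Rosenberg \cite{CR} in $\hr$ and by G\'alvez and Rosenberg \cite{GR} in $M\times\rr$. Here and below, $M$ is a Hadamard surface with curvature $K_M\le -a^2<0$. Namely, Menezes \cite{Me} proved that if $\Sigma$ is an ideal Scherk graph over $D$, then its translates are the only properly immersed minimal surfaces inside $D\times\rr$ that avoid it.

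In this paper we prove the corresponding strong half-space theorem. The Scherk graph is replaced by an arbitrary minimal surface over an arbitrary ideal polygon, and the second surface may lie anywhere. Surfaces are connected and have no boundary unless we say otherwise.

\begin{theorem}\label{main}
Let $S_1,S_2$ be disjoint properly immersed minimal surfaces in $M\times\rr$, and suppose that $S_1\subset\overline D\times\rr$ for some ideal polygonal domain $D$. Then one of the following holds:
\begin{enumerate}
\item $S_1$ and $S_2$ lie in opposite closed half-spaces bounded by a vertical plane;
\item $S_1$ is an ideal Scherk graph and $S_2$ is a vertical translate of $S_1$.
\end{enumerate}
\end{theorem}

A slice and a catenoid show that the hypothesis on $S_1$ cannot be omitted. Our second theorem, on which the proof rests, shows that this hypothesis is intrinsic.

\begin{theorem}\label{growth}
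For a complete minimal surface $S$ immersed in $M\times\rr$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ has quadratic area growth;
\item[(ii)] $S$ is proper, and its projection to $M$ has finitely many limit points at infinity;
\item[(iii)] $S$ is proper, and $S\subset\overline D\times\rr$ for some ideal polygonal domain $D$.
\end{enumerate}
In particular, all these surfaces are parabolic.
\end{theorem}

For ideal Scherk graphs, parabolicity was proved in \cite{CR,GR}, and quadratic area growth in $\hr$ by Manzano and Nelli \cite{MN}. Theorem \ref{growth} assumes nothing about embeddedness, topology or curvature of $S$, and no lower bound for $K_M$. The class it describes contains all complete surfaces of finite total curvature, and also surfaces of infinite genus such as the saddle towers of Morabito and Rodr\'iguez \cite{MoR}. We determine its stable members.

\begin{theorem}\label{stable}
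A two-sided stable minimal surface satisfying the conditions of Theorem \ref{growth} is a vertical plane or an ideal Scherk graph.
\end{theorem}

In $\hr$, complete orientable stable surfaces that are assumed to be parabolic were known to be vertical planes or graphs \cite{MPR,MR}; see also the discussion in \cite{Ma}. Theorem \ref{stable} needs only properness and the position of the surface.

Let us state two consequences. If $S$ is as in Theorem \ref{growth}, let $D_S$ be the interior of the convex hull of the limit points in (ii).

\begin{corollary}\label{block}
If $S$ is as in Theorem \ref{growth} and is not an ideal Scherk graph, then $S$ intersects every properly immersed minimal surface that has a point in $D_S\times\rr$.
\end{corollary}

\begin{corollary}\label{ftc}
A complete orientable minimal surface in $M\times\rr$ has finite total curvature if and only if it is proper, it has finite genus, and its projection has finitely many limit points at infinity.
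\end{corollary}

In $\hr$, the necessity of these conditions follows from \cite{HR,HNST}; see \cite{P} for finite total curvature in $M\times\rr$. In the other direction, Sa Earp and Toubiana \cite{ST} treated stable annular ends with asymptotic boundary in two vertical lines. Hauswirth, Menezes and Rodr\'iguez \cite{HMR} proved that a proper minimal surface in $\hr$ has finite total curvature if it has finite topology and each end is asymptotic to an admissible polygon at infinity. Corollary \ref{ftc} removes both the description of the ends and the assumption that they are finite in number. Collin, Hauswirth and Rosenberg \cite{CHR} have a related theorem in manifolds of finite volume.

We remark that the use of an ambient function that is superharmonic on all minimal surfaces, in order to bound area, is due to Collin, Kusner, Meeks and Rosenberg \cite{CKMR}; Lima \cite{L} used it in some product spaces. Colding and Minicozzi \cite{CM} have shown that confinement near a plane forces Euclidean volume growth in $\rr^n$. These results do not cover $\overline D\times\rr$, which from far away looks like several half-planes joined along a line. The new point here is a function that remains superharmonic along this junction.

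\section{Preliminaries}

We refer to \cite{GR,HI} for the facts on Hadamard surfaces used in this section. After scaling, we assume $K_M\le-1$. We write $g$ for the metric of $M$, $M(\infty)$ for its circle at infinity, and $\pi$ and $z$ for the projections of $M\times\rr$ to $M$ and $\rr$. Two distinct points of $M(\infty)$ are joined by a unique geodesic $\gamma$. It divides $M$ into two \textit{half-planes}, and $\gamma\times\rr$ is called a \textit{vertical plane}.

On a minimal surface $S$, we denote by $\nabla$ and $\Delta$ the gradient and the Laplacian, by $N$ a local unit normal, and we put $\nu=\langle N,\partial_z\rangle$. The Laplacian of an ambient function is the trace of its Hessian on $TS$. In particular, $\Delta z=0$.

We use two kinds of functions on $M$. First, let $t$ be minus a Busemann function, so that the sets $\{t\ge T\}$ are the horodisks at a point of $M(\infty)$. Then $t$ is $C^2$, it has unit gradient, and
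\begin{equation}\label{bus}
\Hess t=-\kappa\,(g-dt^2),\qquad \kappa\ge1,
\end{equation}
where $\kappa$ is the curvature of the horocycles. Second, let $s$ be the signed distance to a geodesic. It is smooth, and $\Hess s\ge\tanh s\,(g-ds^2)$ where $s>0$. There $\Hess(\sinh s)\ge(\sinh s)\,g$, and the trace of $g$ on $TS$ is $1+\nu^2$. Hence
\begin{equation}\label{sinh}
\Delta\sinh s\ge\sinh s\qquad\text{on } S\cap\{s>0\}.
\end{equation}

\begin{definition}
An \textit{ideal polygonal domain} $D$ is the interior of the convex hull of points $x_1,\dots,x_m\in M(\infty)$, $m\ge3$, called its vertices. An \textit{ideal Scherk graph} is a minimal graph over such a domain whose boundary values on the sides are alternately $+\infty$ and $-\infty$.
\end{definition}

Let $t_i$ be minus a Busemann function at $x_i$. For $T$ large, the horodisks $\{t_i\ge T\}$ are pairwise disjoint. The part of $\overline D$ outside them is bounded. A complete geodesic contained in $\overline D$ joins two vertices, so there are only finitely many such geodesics.

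For a function $u$ on a domain of $M$, we put $W_u=(1+|\nabla^Mu|^2)^{1/2}$ and $X_u=\nabla^Mu/W_u$. The graph of $u$ is minimal when $\dv X_u=0$. In that case we have the following; see \cite{CR,GR}.

\begin{flux}
The outward flux of $X_u$ across the boundary of a bounded piecewise smooth subdomain is zero. Across an arc of length $\ell$ it has absolute value at most $\ell$. It equals $\pm\ell$ if the arc is a geodesic boundary arc on which $u\to\pm\infty$.
\end{flux}

We denote area by $|\cdot|$, and by $B_r$ the intrinsic disk of radius $r$ about a fixed point of $S$.

\begin{definition}
A complete surface $S$ has \textit{quadratic area growth} if $\Theta=\sup_r|B_r|/(\pi r^2)$ is finite.
\end{definition}

Such a surface is parabolic. In fact, logarithmic cutoffs give compactly supported Lipschitz functions $0\le\eta_j\le1$, equal to $1$ on sets exhausting $S$, with
\begin{equation}\label{cut}
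\int_S|\nabla\eta_j|^2\longrightarrow0.
\end{equation}

The next lemma is the usual monotonicity argument, applied to intrinsic neighborhoods.

\begin{lemma}\label{mono}
On a complete minimal surface $S$ in $M\times\rr$, every intrinsic disk of radius $r$ has area at least $\pi r^2$. If $S$ has quadratic area growth, then it is proper.
\end{lemma}

\begin{proof}
Let $\rho$ be the ambient distance to a point. Since $M\times\rr$ is a Hadamard manifold, $\Delta\rho^2\ge4$. Let $Y\subset S$ be a compact set on which $\rho\le r_0$, and let $A(r)$ be the area of its intrinsic $r$-neighborhood. Integrating $\Delta\rho^2\ge4$ against cutoff functions of the distance to $Y$, we get $2A(r)\le(r+r_0)A'(r)$ for almost every $r$. So $A(r)/(r+r_0)^2$ is nondecreasing.

Taking for $Y$ a point and $r_0=0$ gives the first assertion. If $\Theta<\infty$, letting $r\to\infty$ gives $|Y|\le\Theta\pi r_0^2$. Thus the preimage of every ambient ball has finite area. If the preimage of a closed ball were not compact, the preimage of a larger ball would contain infinitely many disjoint unit disks, which is impossible.
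\end{proof}

\section{Main Results}

To prove Theorem \ref{main}, we follow Hoffman and Meeks \cite{HM} and place a stable minimal surface between $S_1$ and $S_2$. In $\rr^3$ this surface is automatically a plane, whereas $M\times\rr$ has a great many complete stable surfaces. We will keep the stable surface inside $\overline D\times\rr$ and identify it by means of Theorems \ref{growth} and \ref{stable}.

We begin with the superharmonic function. Far inside the $i$-th cusp, $\overline D\times\rr$ is close to a half-plane with coordinates $(t_i,z)$, and the natural candidate is $\log(t_i^2+z^2)$. The task is to extend it over the central part of $D$.

\begin{proposition}\label{univ}
Let $D$ be an ideal polygonal domain. There are a $C^2$ function $w$ on a neighborhood of $\overline D\times\rr$ and constants $c,w_0>0$ with the following properties.
\begin{enumerate}
\item On $\overline D\times\rr$, the function $w$ tends to $+\infty$ at infinity and grows at most quadratically in the distance.
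\item On every minimal surface in $\overline D\times\rr$, the function $h=\log w$ satisfies
\begin{equation}\label{key}
\Delta h\le0\quad\text{and}\quad|\nabla h|^2-\Delta h\ge c\,e^{-h}\qquad\text{wherever }w\ge w_0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We first find a $C^2$ function $\varphi_0$ near $\overline D$ and a number $T$ such that $\Delta_M\varphi_0\le-1$ on $\overline D$ and $\varphi_0=t_i$ on each of the pairwise disjoint horodisks $\{t_i\ge T-1\}$.

Take $t\in C^2(M)$ equal to $t_i$ on a small horodisk at each $x_i$. By \eqref{bus}, $\Delta_Mt\le-1$ on $\overline D$ outside a compact set $D_0$. Let $r$ be the distance to a point outside $\overline D$, choose $R>\max_{D_0}r$, and put $\omega=\max(R-r,0)^n$ with $n\ge3$. Where $0<r<R$,
$$
\Delta_M\omega=n(R-r)^{n-2}\bigl(n-1-(R-r)\Delta_Mr\bigr).
$$
For $n$ large this is positive on $\overline D\cap\{r<R\}$. Since $\omega$ has bounded support, $\varphi_0=t-C\omega$ has the required properties for $C$ and $T$ large.

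By \eqref{bus} and compactness, $\Hess\varphi_0$ is bounded above on $\overline D$. Fix $\varepsilon\in(0,1]$ with $\varepsilon\Hess\varphi_0\le g/2$ on $\overline D$. Choose a smooth function $\chi$ on $[T,\infty)$ such that
\begin{itemize}
\item $\chi(t)=\varepsilon t$ near $T$, and $0\le\chi''\le1$ everywhere;
\item $\chi''\le\varepsilon/2$ wherever $\chi'\le4$;
\item $\chi''(t)=1$ for $t$ large.
\end{itemize}
The function $2\chi-(\chi')^2$ is eventually constant, so there is a constant $b$ with $2(\chi-b)\le(\chi')^2$. Define
$$
\varphi=\begin{cases}\chi(t_i)-b&\text{on }\{t_i\ge T\},\\ \varepsilon\varphi_0-b&\text{elsewhere,}\end{cases}
\qquad\qquad w=z^2+2\varphi .
$$
Property 1 is clear. To prove property 2, we use
$$
w\Delta h=\Delta w-\frac{|\nabla w|^2}{w},\qquad w|\nabla h|^2=\frac{|\nabla w|^2}{w},
$$
and consider two regions.

Suppose first that $t_i\ge T$ and $\chi'(t_i)\ge4$ for some $i$. Take the orthonormal frame $e_1=\nabla^Mt_i$, $e_2$ tangent to the horocycle, $e_3=\partial_z$, and put $\sigma=1-\langle N,e_2\rangle^2$. In this frame $\Hess w$ is diagonal, with entries $2\chi''$, $-2\kappa\chi'$, $2$. Therefore
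$$
\Delta w\le4-8\sigma .
$$
The ambient gradient of $w$ is $2\chi'e_1+2ze_3$, and the projection of $N$ to the span of $e_1,e_3$ has squared length $\sigma$. Therefore
$$
|\nabla w|^2\ge4(1-\sigma)\bigl((\chi')^2+z^2\bigr)\ge4(1-\sigma)w .
$$
Where $w>0$ we get $w\Delta h\le-4\sigma$ and $w|\nabla h|^2\ge4(1-\sigma)$. This gives \eqref{key} for any $c\le4$.

The remaining region lies over a bounded part of $\overline D$. There $\varphi$ and its gradient are bounded, and our choices give
$$
\Delta_M\varphi\le-\varepsilon/2,\qquad\Hess\varphi\le g/2 .
$$
If $e$ is a horizontal unit vector tangent to the surface, then
$$
\Delta\varphi=\nu^2\Delta_M\varphi+(1-\nu^2)\Hess\varphi(e,e).
$$
Since $|\nabla z|^2=1-\nu^2$, it follows that
$$
\Delta w\le3(1-\nu^2)-\varepsilon\nu^2,\qquad\frac{|\nabla w|^2}{w}=4(1-\nu^2)+O(|z|^{-1}),
$$
where the error is uniform over all tangent planes. Hence
$$
w\Delta h\le-(1-\nu^2)-\varepsilon\nu^2+O(|z|^{-1})\le-\varepsilon/2
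$$
for $|z|$ large. In this region $|z|$ is large whenever $w$ is large. So \eqref{key} holds in both regions with $c=\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
(iii)$\Rightarrow$(i). By properness, the sublevel sets of $w$ in $S$ are compact. Fix an integer $k\ge\log w_0$, and for integers $l\ge k$ put
$$
E_l=\int_{\{l\le h\le l+1\}}|\nabla h|^2 .
$$
For $l\ge k+1$, let $\psi$ be the piecewise linear function that rises from $0$ to $1$ on $[k,k+1]$, equals $1$ on $[k+1,l]$, falls to $0$ on $[l,l+1]$, and vanishes elsewhere. Integration by parts gives
$$
0\le\int_S\psi(h)(-\Delta h)=E_k-E_l .
$$
So $E_l\le E_k$, and letting $l\to\infty$, also $\int_{\{h\ge k+1\}}(-\Delta h)\le E_k$. The second inequality in \eqref{key} now yields
$$
c\,e^{-l-1}\,\bigl|\{l\le h\le l+1\}\bigr|\le2E_k\qquad(l\ge k+1).
$$
Summing over $l$, we find $|\{w\le R\}|\le CR$ for large $R$. As $w$ grows at most quadratically, $S$ has quadratic area growth.

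\smallskip
(i)$\Rightarrow$(ii). The surface is proper by Lemma \ref{mono}. Let $H=\{s>0\}$ be an open half-plane that meets $\pi(S)$, and let $v=\max(\sinh s,0)$. For a compactly supported Lipschitz function $\eta$, multiplying \eqref{sinh} by $\eta^2v$ gives
$$
\int_S\eta^2v^2\le-\int_S\eta^2|\nabla v|^2-2\int_S\eta v\langle\nabla\eta,\nabla v\rangle\le\int_Sv^2|\nabla\eta|^2 .
$$
Put $I(R)=\int_{B_R}v^2$. Taking $\eta=1$ on $B_R$, $\eta=0$ outside $B_{R+1}$ and $|\nabla\eta|\le1$, we obtain $I(R+1)\ge2I(R)$. Thus, for some $c_1>0$ and all large $R$,
$$
c_12^R\le I(R)\le\Theta\pi R^2\exp\Bigl(2\sup_{B_R}s\Bigr).
$$
Since $\frac12\log2>\frac14$, for all large $R$ there is a point of $B_R$ where $s\ge R/4$. The open intrinsic disk of radius $R/4$ about this point lies over $H$ and is contained in $B_{5R/4}$. Its area is at least $\pi R^2/16$.

Consequently, $\pi(S)$ meets at most $25\Theta$ members of any family of pairwise disjoint half-planes. Any finite set of points of $M(\infty)$ has pairwise disjoint neighborhoods bounded by geodesics. So $\pi(S)$ has at most $25\Theta$ limit points at infinity.

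\smallskip
(ii)$\Rightarrow$(iii). Let $D$ be an ideal polygonal domain whose vertices include all the limit points. Suppose that some $x\in\pi(S)$ lies beyond a side $\gamma$ of $D$. Take the geodesic that is orthogonal, at the midpoint, to the shortest segment from $x$ to $\gamma$. It bounds a half-plane $H=\{s>0\}$ containing $x$, whose closed arc at infinity contains no vertex of $D$. So $\pi(S)\cap H$ is bounded.

By properness, $\sinh s/\cosh(z/2)$ then attains a positive maximum $\mu$ on $S$. At the maximum point, the function $\sinh s-\mu\cosh(z/2)$ has a maximum equal to zero. By \eqref{sinh}, its Laplacian there is at least $\frac34\sinh s>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ftc}]
The Gauss equation gives $K_S\le0$. We use two classical facts about complete surfaces; see \cite{SST}. Finite total curvature implies finite topology (Huber). If the topology is finite and $\int K_S$ exists in $[-\infty,\infty)$, then
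\begin{equation}\label{hart}
\lim_{r\to\infty}\frac{2|B_r|}{r^2}=2\pi\chi(S)-\int_SK_S ,
\end{equation}
where $\chi(S)$ is the Euler characteristic. So finite total curvature implies finite genus and quadratic area growth, and Theorem \ref{growth} gives the other two conditions.

Conversely, these conditions give $\Theta<\infty$ by Theorem \ref{growth}. If the complement of a compact set has $n$ unbounded components, then for large $r$ each of them contains a disk of radius $r$ lying in $B_{3r}$. Hence $n\le9\Theta$ by Lemma \ref{mono}. So $S$ has finitely many ends and finite genus, and \eqref{hart} shows that its total curvature is finite.
\end{proof}

We turn to stable surfaces. The first step below is the Liouville argument of \cite{BCN,MPR}. The continuation of a sheet along a vertical plane is adapted from \cite{HRS,MR}.

\begin{proof}[Proof of Theorem \ref{stable}]
Let $S\subset\overline D\times\rr$ be the surface. By stability, it carries a positive Jacobi function $f$ \cite{FS}. Since $\nu$ is also a Jacobi function, $\dv(f^2\nabla(\nu/f))=0$. Multiplying by $\eta_j^2\nu/f$ and using \eqref{cut}, we get
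$$
\int_S\eta_j^2f^2|\nabla(\nu/f)|^2\le4\int_S\nu^2|\nabla\eta_j|^2\longrightarrow0 .
$$
So $\nu/f$ is constant. If $\nu\equiv0$, then $S$ is a vertical plane. Otherwise we may assume $\nu>0$, and $\pi:S\to M$ is a local diffeomorphism.

Choose $p\in S$ such that $x_0=\pi(p)$ lies on none of the finitely many complete geodesics contained in $\overline D$. Lift each geodesic ray issuing from $x_0$ to $S$, starting at $p$, for as long as possible. The lifts form the graph of a function $u$ over an open star-shaped set $\Omega\subset\overline D$.

\begin{claim}
If the lift of a ray stops over a point $x\in M$, then there is a complete geodesic $\gamma\subset\overline D$ through $x$ such that the lift of every ray crossing $\gamma$ stops exactly at $\gamma$. Moreover, $u$ tends to $+\infty$ along all of $\gamma$, or to $-\infty$ along all of $\gamma$.
\end{claim}

To prove the claim, note that the lift has no accumulation point in $S$ over $x$, since $\pi$ is a local diffeomorphism. By properness, its height tends to $+\infty$ or to $-\infty$; say $+\infty$. Take a divergent sequence of points on the lift, and translate $S$ vertically to bring them to height zero. The curvature estimates for stable surfaces \cite{Sc} are uniform over compact subsets of $M$. So a subsequence of the pointed surfaces converges to a complete minimal surface through $(x,0)$, with $\nu\ge0$. We must have $\nu=0$ at the base point, for otherwise the lift could be continued past $x$. By the maximum principle $\nu\equiv0$, and the limit is $\gamma\times\rr$ for a geodesic $\gamma\subset\overline D$ through $x$.

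There are finitely many such geodesics, and the tangent plane varies continuously along the lift. Hence $\gamma$ does not depend on the sequence. As the ray is transverse to $\gamma$, the height is eventually monotone along the lift. Let $(y,s)$ be Fermi coordinates about $\gamma$. It follows that for each compact arc $I\subset\gamma$ around $x$, the end of the lift lies in a piece of $S$ of the form
$$
s=\zeta(y,z),\qquad y\in I,\quad z\ge z_I,
$$
with $\zeta\to0$ as $z\to\infty$. Since $\nu\neq0$, we have $\partial_z\zeta\ne0$. These pieces therefore contain a vertical graph $E$ over a one-sided neighborhood of $\gamma$, on the side of $x_0$, whose height tends to $+\infty$ at $\gamma$.

Let $J$ be the open interval of directions whose rays cross $\gamma$. Let $J'\subset J$ consist of those whose lifts approach $\gamma$ inside $E$. The set $J'$ is nonempty and open. Let $\theta\in J$ be a limit of directions in $J'$. If the lift for $\theta$ stopped before $\gamma$, the openness just noted, applied to $\theta$ and its own geodesic, would make all nearby lifts stop before $\gamma$. This is false. So the lift for $\theta$ is defined up to $\gamma$, and by continuity it ends in $E$. Thus $J'=J$, and the claim is proved.

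By the claim, $\Omega$ is bounded by finitely many disjoint complete geodesics. Since $\Omega\subset\overline D$, it is an ideal polygonal domain. Also, $u$ diverges on each side. So the graph of $u$ is open and closed in $S$, and hence is all of $S$.

It remains to see that the signs alternate. Remove from $\Omega$ disjoint horodisks at its vertices. By the Flux Theorem, the total lengths of the truncated sides with values $+\infty$ and $-\infty$ differ by at most the total length of the horocyclic arcs. If two sides with a common vertex had the same sign, shrinking the horodisk at that vertex would make the difference unbounded, while the lengths of the arcs stay bounded. So $S$ is an ideal Scherk graph.
\end{proof}

Next we need the theorem of Menezes \cite{Me} for surfaces that may leave the cylinder over the polygon. As in \cite{Me,RSS}, we use compact graphs as barriers. We give a full proof, in which a source term replaces the inner boundary of the barriers.

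\begin{proposition}\label{half}
Let $\Sigma$ be an ideal Scherk graph over $\Omega$. A properly immersed minimal surface $S$ in $M\times\rr$ that is disjoint from $\Sigma$ either is a vertical translate of $\Sigma$ or is disjoint from $\Omega\times\rr$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the graph of $u$, and suppose that $S$ meets $\Omega\times\rr$. After a reflection in $z$, we may assume that the part $S^+$ of $S\cap(\Omega\times\rr)$ above $\Sigma$ is nonempty. It is open in $S$ and closed in $\Omega\times\rr$. Add a constant to $u$ so that $\inf_{S^+}(z-u)=0$. If the infimum is attained, the maximum principle shows that $S$ is a translate of $\Sigma$. Assume that it is not attained.

Fix a closed disk $B\subset\Omega$. By properness, there is $\delta>0$ such that $z>u+\delta$ on $S^+\cap(B\times\rr)$. Let $\beta\ge0$ be a nonzero smooth function supported in the interior of $B$. Exhaust $\Omega$ by relatively compact smooth convex domains $\Omega_j\supset B$, and solve
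\begin{equation}\label{dir}
\dv X_{v_j}=\beta\,(v_j-u-\delta)\ \text{ in }\Omega_j,\qquad v_j=u\ \text{ on }\partial\Omega_j .
\end{equation}

The solution is given by the continuity method, with $\beta$ replaced by $\tau\beta$, $0\le\tau\le1$, starting from $u$. The right side is nondecreasing in $v_j$. So the linearization is invertible, and comparison gives $u\le v_j\le u+\delta$. Near the convex curve $\partial\Omega_j$ we have the minimal surface equation, and the usual barriers bound the gradient on $\partial\Omega_j$ \cite{GT,Sp}. On the graph of $v_j$, the Jacobi equation and the monotonicity of the right side give $\Delta\nu\le C\nu$, and also $|\Delta z|\le C$. At an interior minimum of $\log\nu-\lambda z$, with $\lambda>0$, we thus have $\lambda^2(1-\nu^2)\le C+C\lambda$. For $\lambda$ large this bounds the gradient on all of $\Omega_j$, and higher estimates follow from \cite{GT}.

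We assert that $z\ge v_j$ on $S^+\cap(\overline\Omega_j\times\rr)$. Otherwise $z-v_j$ attains a negative minimum there, on a compact set. No point of this set lies over $\partial\Omega_j$ or over $B$. Near each of its points the graph of $v_j$ is minimal, so the set is open in $S$ by the maximum principle. This is impossible, because $S$ is connected and not compact.

By the interior gradient estimate \cite{K,Sp}, a subsequence of $v_j$ converges on $\Omega$ to a solution $v$ of the equation in \eqref{dir}. Put $f=u+\delta-v$ and $X=X_u-X_v$. Then $0\le f\le\delta$ and $\dv X=\beta f$. If $N_u,N_v$ are the upward unit normals, we have the standard identity (see \cite{CK})
$$
\langle\nabla^Mf,X\rangle=\tfrac12(W_u+W_v)|N_u-N_v|^2\ge\tfrac12W_u|X|^2 .
$$
Let $\eta$ be a compactly supported Lipschitz function on $\Omega$, which we also regard as a function on $\Sigma$. Multiplying $\dv X=\beta f$ by $\eta^2f$ and using the Cauchy--Schwarz inequality, we obtain
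$$
\frac12\int_\Omega\eta^2\langle\nabla^Mf,X\rangle+\int_\Omega\eta^2\beta f^2\le4\delta^2\int_\Omega\frac{|\nabla^M\eta|^2}{W_u}\le4\delta^2\int_\Sigma|\nabla\eta|^2 .
$$
By Theorem \ref{growth}, we can take for $\eta$ the functions in \eqref{cut}. Hence $N_u=N_v$ and $\beta f=0$, so $f\equiv0$. Then $z\ge u+\delta$ on $S^+$, contrary to $\inf_{S^+}(z-u)=0$.
\end{proof}

The last ingredient is the construction of a separating stable surface, which goes back to \cite{MSY,HM}. We include it to check that the surface stays over $\overline D$.

\begin{proposition}\label{sep}
Under the hypotheses of Theorem \ref{main}, there is a properly embedded two-sided stable minimal surface $\Sigma\subset\overline D\times\rr$ with the following property. Either $\Sigma$ coincides with $S_1$ or $S_2$, or these two surfaces lie in different components of the complement of $\Sigma$.
\end{proposition}

\begin{proof}
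Passing to quotients, we may assume that neither immersion factors through a nontrivial covering. By unique continuation, their self-intersection sets then have area zero. As $M\times\rr$ is simply connected, intersection numbers modulo $2$ show that the two sides of $S_i$ at an embedded point lie in different components of its complement.

Let $U$ be the component of the complement of $S_1$ that contains $S_2$. Let $V$ be the component of the complement of $S_2$ that contains $S_1$. The complements $A_1$ of $U$ and $A_2$ of $V$ are disjoint, closed and connected. They have nonempty interiors, and $\partial A_i\subset S_i\subset A_i$.

We use the theory of sets of least perimeter \cite{G}. Exhaust $M\times\rr$ by concentric balls $O_j$ of radius $j$. Minimize perimeter in $O_{j+1}$ among the sets $F_j$ with $A_2\subset F_j\subset U$ that agree with $U$ outside $O_j$. Each component of $(M\setminus\overline D)\times\rr$ lies in $A_1$ or in $U$. In the second case we may add it to $F_j$ without increasing the perimeter, since vertical planes minimize area. Thus we may assume $\partial F_j\subset\overline D\times\rr$. Comparison with $U$ gives local perimeter bounds. So a subsequence converges to a set $F$ with
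$$
A_2\subset F\subset U,\qquad\partial F\subset\overline D\times\rr,
$$
which minimizes perimeter under compact perturbations that respect the first two inclusions.

We check that $\partial F$ is a smooth minimal surface. This is standard away from $S_1\cup S_2$. Given $p\in S_1$, take a small ball $O$ about $p$, disjoint from $A_2$, in which $S_1$ is a finite union of disks through $p$. We take $O$ so small that each disk divides it into two halves of least perimeter. Choose one half for each disk, and let $Q$ be their intersection.

Since $U$ lies on at most one side of $S_1$ at almost every point, the perimeter in $O$ of a subset of $U$ is the sum of the perimeters of its parts in the various sets $Q$. Any competitor for $F\cap Q$ can be intersected with the chosen halves one at a time, and then with $U$, without increasing its perimeter. The last step only discards components of $Q$. So $F\cap Q$ minimizes perimeter in $O$ with no constraint, and its boundary is smooth and minimal. Two of these boundaries cannot touch: by the maximum principle they would share an open piece of $S_1$, with $U$ on both sides. The same argument applies to the complement of $F$ near $S_2$. It also shows, by the maximum principle, that a component of $\partial F$ that meets $S_i$ coincides with $S_i$.

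Each component of $\partial F$ can be varied to at least one side within the constraints. So its second variation is nonnegative on nonnegative test functions. Taking absolute values, we see that it is stable.

Finally, a generic path from the interior of $A_1$ to the interior of $A_2$ crosses $\partial F$ an odd number of times. So some component $\Sigma$ of $\partial F$ separates its endpoints. If $\Sigma$ is neither $S_1$ nor $S_2$, then it is disjoint from the connected sets $A_1$ and $A_2$, and it separates them.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be given by Proposition \ref{sep}. By Theorem \ref{stable}, it is a vertical plane or an ideal Scherk graph. If it is a vertical plane, the first alternative holds.

Suppose that $\Sigma$ is an ideal Scherk graph over $\Omega$. Each $S_i$ coincides with $\Sigma$ or is disjoint from it. By Proposition \ref{half}, each $S_i$ is therefore a vertical translate of $\Sigma$ or is disjoint from $\Omega\times\rr$. If both are translates, the second alternative holds.

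Otherwise one of them, being connected, lies in $\overline H\times\rr$, where $\overline H$ is one of the disjoint closed half-planes that make up $M\setminus\Omega$. The set $\overline H\times\rr$ is connected and disjoint from $\Sigma$, so by Proposition \ref{sep} it cannot contain both surfaces. The other surface thus lies over $\Omega$ or over a different half-plane. In either case the vertical plane $\partial H\times\rr$ gives the first alternative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{block}]
Let $S'$ be a properly immersed minimal surface disjoint from $S$. By Theorem \ref{main}, $\pi(S)$ and $\pi(S')$ lie in opposite closed half-planes. The one containing $\pi(S)$ is convex, so its interior contains $D_S$. Hence $S'$ is disjoint from $D_S\times\rr$.
\end{proof}

\end{document}
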